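\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Gram}{\operatorname{Gram}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dn}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The Approximation Threshold for Personalized Reserve Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of choosing personalized reserve prices that maximize the revenue of the eager second price auction on a given log of arbitrarily correlated bids. The best previous approximation ratio is $0.684$. We show that the problem has a sharp threshold $\alpha^*$, equal to the integrality ratio of its basic semidefinite relaxation. For every $\eps>0$ there is a polynomial time $(\alpha^*-\eps)$-approximation, and an $(\alpha^*+\eps)$-approximation is NP-hard under the Unique Games Conjecture, a proof of which was recently announced. We do not determine $\alpha^*$ numerically, but we prove that $0.725\le\alpha^*<0.868$. The lower bound comes from a simple rounding of a linear program, which by itself improves on the previous ratio.
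\end{abstract}

\section{Introduction}

When bidders are not identical, the optimal auction of Myerson \cite{Mye81} ranks them by virtual value. Sellers often prefer to keep the second price auction and to give each bidder her own reserve price \cite{HR09}. There are two ways to apply such reserves \cite{DRY15}. The \emph{lazy} auction picks the highest bidder and then checks her reserve. The \emph{eager} auction removes everyone who misses her reserve and then picks the winner.

Paes Leme, P\'al and Vassilvitskii \cite{PPV16} proved that the optimal revenues of the two formats are within a factor of two of each other, and that this factor is tight. They also showed that optimal lazy reserves are easy to compute from a log of bids, while optimal eager reserves are NP-hard to compute. Their comparison thus yields a constant factor approximation for the eager problem, and raises the question of how good that constant can be made.

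Roughgarden and Wang \cite{RW16} gave a greedy $1/2$-approximation and proved that the problem is APX-hard. Derakhshan, Golrezaei and Paes Leme \cite{DGP22} obtained $0.684$ by rounding a linear program, and showed that their program cannot certify more than $0.828$. For the multi-unit version, Derakhshan, Pennock and Slivkins \cite{DPS21} obtained $0.63$. To our knowledge, $0.684$ has remained the best ratio for a single item.

{\bf Constraint satisfaction.} Each auction in the log can be viewed as a constraint on the reserves of its participants. For constraints of bounded arity over a fixed domain, Raghavendra \cite{Rag08} showed that a basic semidefinite program (SDP) gives the best possible ratio under the Unique Games Conjecture (UGC) of Khot \cite{Kho02}. That theorem does not supply an algorithm here, because neither the arity nor the domain is bounded. The domain is the real obstacle. Rounding bids to powers of $1+\eps$ still leaves an unbounded number of price scales, and all of them may contribute equally to the revenue.

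\subsection{Our Contributions}

Let $\alpha^*$ be the worst ratio between the optimal revenue and the value of the basic SDP (Definition \ref{def:alpha}). We show that $\alpha^*$ is the approximation threshold of the eager problem.

We begin with an explicit algorithm. It solves a linear program, resets a random fraction of the reserves to zero, and achieves a ratio of $0.725$. It also proves that $\alpha^*\ge0.725$ (Theorem \ref{thm:lp}).

Our main result is a polynomial time $(\alpha^*-\eps)$-approximation for every $\eps>0$, with no restriction on the number of participants or the range of the bids (Theorem \ref{thm:main}). The key step shows that it suffices to give each price scale a random color, and to read each reserve from a table of constant size.

We then show that an $(\alpha^*+\eps)$-approximation is NP-hard under the UGC (Theorem \ref{thm:hard}), and that $\alpha^*<0.868$ (Example \ref{ex:gap}). A proof of the UGC has been announced in \cite{Ope26}. Given that result, no polynomial time algorithm improves on Theorem \ref{thm:main} unless $\mathrm{P}=\mathrm{NP}$. Our algorithms do not depend on the conjecture.

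Several ingredients come from earlier work. The use of zero reserves as a fallback appears in \cite{PPV16,RW16,DGP22}, and the analysis of one revenue level at a time follows \cite{DGP22}. We use the shifting technique of Hochbaum and Maass \cite{HM85}, and Lemma \ref{lem:types} is a version of the variable folding of Raghavendra and Steurer \cite{RS09}. To handle the price scales we use a theorem on random arrays of Dodos, Tyros and Valettas \cite{DTV}, which is a finite form of results of Fremlin and Talagrand \cite{FT85} and Kallenberg \cite{Kal92}. Example \ref{ex:gap} uses pairwise independence in the manner of Austrin and Mossel \cite{AM09}.

\section{Preliminaries}

An \emph{instance} consists of $n$ bidders and a finite list of auctions. Auction $a$ has a rational weight $w_a>0$ and a vector $\vc b^a$ of non-negative rational bids. The bidders with positive bids are its \emph{participants}, and form the set $A_a$. This covers both logs of bids and explicitly listed joint distributions.

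\subsection{Eager Reserve Prices}

Given bids $\vc b$ and reserves $\vc r$, let $S=\{i: r_i\le b_i\}$. The highest bidder in $S$ wins, and pays the larger of her reserve and the second highest bid in $S$. The reserve of a loser in $S$ is at most that second highest bid, so
\begin{equation}\label{eq:rev}
\rev(\vc b;\vc r)=\max\Big\{\max_{i\in S}r_i,\ \text{second highest bid in }S\Big\},
\end{equation}
where undefined terms are zero. We write $\rev_a(\vc r)=\rev(\vc b^a;\vc r)$ and $\opt=\max_{\vc r}\sum_a w_a\rev_a(\vc r)$. An $\alpha$-approximation finds reserves that earn at least $\alpha\cdot\opt$.

Fix a level $t>0$. A bidder with $b_i\ge t$ is \emph{low} if $r_i<t$, \emph{good} if $t\le r_i\le b_i$, and \emph{high} if $r_i>b_i$. By \eqref{eq:rev}, the revenue is at least $t$ if and only if one bidder is good or two bidders are low. We call such a bidder or pair a \emph{witness} at level $t$.

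It follows that the revenue of an auction does not decrease when a bid is raised, or when the reserve of an eliminated bidder is changed. Raising a reserve to the next positive bid value in the instance is also harmless. Hence $\opt$ is attained by reserves that are positive bid values.

\subsection{The Semidefinite Relaxation}

Let $D$ be a finite set of prices containing $0$ and all the bids. An \emph{SDP solution} consists of a distribution $\mu_i$ on $D$ for each bidder, a distribution $\mu_a$ on $D^{A_a}$ with marginals $\mu_i$ for each auction, and vectors $v_{i,d}$ such that
\[
\langle v_{i,d},v_{i',d'}\rangle=\Cov_{\mu_a}\big(\vc 1\{r_i=d\},\vc 1\{r_{i'}=d'\}\big)
\qquad\text{for all } a,\ \ i,i'\in A_a,\ \ d,d'\in D.
\]
The case $i=i'$ is included. The \emph{value} of the solution is $\sum_a w_a\E_{\mu_a}[\rev_a]$. Adding $\mu_i(d)v_0$ to $v_{i,d}$, for a new orthogonal unit vector $v_0$, gives the usual form of the basic SDP \cite{Rag08,RS09}. Every reserve vector in $D^n$ gives a solution whose value is its revenue.

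\begin{definition}\label{def:alpha}
$\alpha^*$ is the infimum of $\opt/c$ over all instances and all their SDP solutions of value $c>0$.
\end{definition}

\section{Rounding a Linear Program}

We use a simplified form of the linear program of \cite{DGP22}. Its variables are a distribution $\mu_i$ on $D$ for each bidder, and a number $z_{a,t}\in[0,1]$ for each auction $a$ and each positive $t\in D$. For fixed $a$ and $t$, let $i$ and $j$ range over the bidders who bid at least $t$, and put $x_i=\mu_i([t,b^a_i])$ and $y_i=\mu_i([0,t))$. The constraints are
\begin{equation}\label{eq:lp}
z_{a,t}\le\sum_i x_i+\frac12\sum_i y_i,\qquad
z_{a,t}\le\sum_i x_i+\sum_{i\ne j}y_i\quad\text{for every }j.
\end{equation}
The objective is $\sum_a w_a\sum_t(t-t^-)z_{a,t}$, where $t^-$ is the predecessor of $t$ in $D$.

For deterministic reserves, the indicator that a witness exists satisfies \eqref{eq:lp}. Taking expectations, every SDP solution gives a feasible point of the same value, with $z_{a,t}=\Pr_{\mu_a}[\rev_a\ge t]$. In particular the optimum of the program is at least $\opt$. We round an optimal point as follows.

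\begin{framed}
\noindent Draw one number $\theta$, equal to $1$, $0.48$ or $0$ with probabilities $0.557$, $0.35$ and $0.093$. Then, independently for each bidder $i$, draw $r_i$ from $\mu_i$ with probability $\theta$, and set $r_i=0$ otherwise.
\end{framed}

The algorithm of \cite{DGP22} corresponds to $\theta\in\{0,1\}$. The intermediate value helps in auctions with many participants, where it is likely to create two low bidders. Write $\rho=\E[\theta]=0.725$.

\begin{theorem}\label{thm:lp}
The rounding earns in expectation at least $0.725$ times the optimum of the linear program. Consequently there is a deterministic polynomial time $0.725$-approximation, and $\alpha^*\ge0.725$.
\end{theorem}

\begin{lemma}\label{lem:level}
Let $k\ge2$, and let $x_i,y_i\ge0$ satisfy $x_i+y_i\le1$ for $i\in[k]$. Let $z$ be the smallest right-hand side in \eqref{eq:lp}. Suppose that, given $\theta$, the $k$ bidders are independently good with probability $\theta x_i$, low with probability $1-\theta+\theta y_i$, and high otherwise. Then a witness exists with probability at least $\rho\min(1,z)$.
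\end{lemma}

We deduce the theorem before proving the lemma.

\begin{proof}[Proof of Theorem \ref{thm:lp}]
Fix $a$ and $t$. If at least two bidders bid $t$ or more, Lemma \ref{lem:level} gives $\Pr[\rev_a\ge t]\ge\rho z_{a,t}$. If only bidder $i$ does, this probability is $\rho x_i\ge\rho z_{a,t}$. If none does, $z_{a,t}=0$. Summing over $a$ and $t$ proves the first claim, and hence the bound on $\alpha^*$. For each $\theta$ the reserves are independent and the probability of a witness is easy to compute, so the method of conditional expectations removes the randomness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:level}]
Increasing some $x_i$ by $\delta$ increases $z$ by $\delta$, and increases the probability of a witness by at most $\rho\delta$. If $x_i+y_i=1$ for all $i$, then $z\ge\min(k/2,k-1)\ge1$. So if $z<1$ we may increase the $x_i$ until $z=1$. It therefore suffices to show that, when $z\ge1$, the probability $\Phi$ of having no witness is at most $1-\rho=0.275$.

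Put $u_i=1-x_i-y_i$ and $s=\sum_i(x_i+y_i)-1$. Then $\sum_i u_i=k-1-s$, and $z\ge1$ says that $\sum_i y_i\le2s$ and $y_i\le s$ for all $i$. Let $m_k=\E[\theta^k]$ and $\beta=m_{k-1}/m_k-1\ge0$. There is no witness exactly when all bidders are high, or one is low and the rest are high. Hence
\[
\Phi=m_k\Big[\prod_i u_i+\sum_i(y_i+\beta)\prod_{j\ne i}u_j\Big].
\]
Order the bidders so that $u_1\le\dots\le u_k$. The products $\prod_{j\ne i}u_j$ are then non-increasing in $i$. With $\bar s=s+k\beta/2$, each coefficient $y_i+\beta$ is at most $\bar s$, and their sum is at most $2\bar s$. Writing $u=(u_1+u_2)/2$, we get
\[
\frac{\Phi}{m_k}\le\big(u_1u_2+\bar s(u_1+u_2)\big)\prod_{i\ge3}u_i
\le\frac43\cdot\frac{3u}{2}\cdot\frac{u+2\bar s}{2}\cdot\prod_{i\ge3}u_i .
\]
The $k$ factors after $4/3$ sum to $k-1+k\beta/2$. By the AM--GM inequality,
\[
\Phi\le\Psi_k:=\frac43\,m_k\Big(1-\frac1k+\frac\beta2\Big)^k .
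\]
We have $m_1=0.725$, $m_2=0.63764$, $m_3=0.5957072$ and $m_4=0.575579456$. These give $\Psi_2<0.2748$, $\Psi_3<0.2747$ and $\Psi_4<0.2663$.

For $k\ge5$, let $v=(0.35/0.557)\cdot0.48^{k-1}$, so that $m_k=0.557(1+0.48v)$ and $\beta\le0.52v$. Using $(1-1/k)^k\le e^{-1-1/(2k)}$,
\[
\Psi_k\le\frac{4\cdot0.557}{3e}\exp\Big(0.48v+\frac{0.26\,k^2v}{k-1}-\frac1{2k}\Big)
\le0.2733\exp\Big(0.421\,kv-\frac1{2k}\Big).
\]
The quantity $k^2v$ is below $0.84$ at $k=5$ and decreases afterwards, so the last exponent is negative.
\end{proof}

\section{Reaching the Threshold}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a polynomial time $(\alpha^*-\eps)$-approximation algorithm for the optimal eager reserves.
\end{theorem}

We first separate the price scales into layers. We then describe each bidder by one of finitely many types, together with a bounded set of layers. Finally we construct a rounding rule that works however these sets are arranged. Throughout, $\eps<1/2$ is a negative power of two.

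\subsection{Layered Instances}

\begin{definition}[layered instance]
Fix an integer $k$ and a finite set $P$ of rationals with minimum $1$ and maximum $M$. In a layered instance each auction has a weight, a layer $j\in[N]$, and at most $k$ participants, whose bids lie in $P$. Reserves are taken from $D_N=\{0\}\cup([N]\times P)$, ordered lexicographically with $0$ first. In an auction of layer $j$, the reserve $(j,p)$ acts as $p$, the reserves below layer $j$ act as $0$, and those above it act as $\infty$.
\end{definition}

We define $\opt$ and SDP solutions as before, with $D_N$ in place of $D$. Before weighting, each auction earns at most $M$.

\begin{lemma}\label{lem:layer}
There are $k$ and $P$, depending only on $\eps$, such that an $\alpha$-approximation for layered instances yields a randomized $(\alpha-4\eps)$-approximation for all instances.
\end{lemma}

\begin{proof}
{\bf Few participants.} Choose $K$ with $\Pr[\mathrm{Bin}(K,\eps)\le1]\le\eps$, and let $k=K+1$. In each auction with more than $K$ participants, keep the $K$ highest. Add a new bidder who bids the $K$-th highest bid $b^{(K)}$ and takes part in no other auction. This does not decrease $\opt$. Indeed, with reserve $b^{(K)}$ the new bidder is a witness at all levels $t\le b^{(K)}$, and witnesses at higher levels are among the bidders we kept.

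Conversely, take any reserves for the new instance and reset each to zero independently with probability $\eps$. In a modified auction, at any level $t\le b^{(K)}$, two original bidders are low with probability at least $1-\eps$. Any other witness consists of original bidders and survives with probability at least $1-\eps$. So this step loses at most a factor $1-\eps$.

{\bf Separated scales.} Let $\lambda=1+\eps$. Choose integers $g$ and $W$ with $\lambda^g\ge2/\eps$ and $W\ge g/\eps$, and let $P=\{\lambda^l:0\le l<W-g\}$. For a shift $h\in\{0,\dots,W-1\}$, put $B_j=\lambda^{h+jW}$ and identify $(j,p)$ with the price $B_jp$. Let $\dn x$ be the largest such price not exceeding $x$, with $\dn0=0$. For a uniform shift, $\dn x\ge x/\lambda$ with probability at least $1-\eps$. By \eqref{eq:rev}, $\rev(\dn{\vc b};\dn{\vc r})\ge\dn{\rev(\vc b;\vc r)}$. So for some shift, rounding down the bids and the optimal reserves retains $(1-2\eps)\opt$. We try all shifts. The rounded bids span polynomially many layers, which we renumber $1,\dots,N$.

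Replace each auction $a$ by one \emph{piece} for each layer $j$. The piece has weight $w_aB_j$. Its participants are the bidders with $\dn{b^a_i}\ge B_j$, and they bid $\min(\dn{b^a_i}/B_j,M)$. Fix $\vc r\in D_N^n$ and let $R=\rev(\dn{\vc b^a};\vc r)$. We claim that the pieces together earn between $w_aR$ and $(1+\eps)w_aR$.

A witness in piece $j$ at a level $t\in P$ is a witness for $\dn{\vc b^a}$ at level $B_jt$. Hence no piece earns more than $w_aR$, and pieces with $B_j>R$ earn nothing. This settles the case $R=0$. Otherwise $R$ lies in some layer $j^*$. A witness at level $R$ is either a low pair or a good bidder whose reserve is exactly $R$, and in both cases it is a witness in piece $j^*$ at level $R/B_{j^*}$. So that piece earns $w_aR$. The lower pieces earn at most $w_a\sum_{j<j^*}MB_j\le2\lambda^{-g}w_aB_{j^*}\le\eps w_aR$. This proves the claim.

Restoring the original bids can only increase $R$. Altogether we lose at most a factor $(1-\eps)(1-2\eps)/(1+\eps)\ge1-4\eps$.
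\end{proof}

\begin{lemma}\label{lem:gap}
If a layered instance has an SDP solution of value $c$, then $\opt\ge\alpha^*c$.
\end{lemma}

\begin{proof}
By continuity we may assume that the weights are rational. For an integer $Q>M$, identify $(j,p)$ with the price $Q^jp$. In each auction of layer $j$, multiply the bids by $Q^j$ and divide the weight by $Q^j$. This gives an ordinary instance whose bids lie in $D_N$, and the same distributions and vectors form an SDP solution for it. For every $\vc r\in D_N^n$, the weighted revenue of auction $a$ changes by at most $w_aM/Q$. Now apply Definition \ref{def:alpha} and let $Q\to\infty$.
\end{proof}

\subsection{Lists, Types and Tables}

Fix $k$ and $P$ as in Lemma \ref{lem:layer}, and set
\[
\delta=\frac{\eps}{Mk(|P|+1)},\qquad q=\lceil2/\delta\rceil+1,\qquad \Delta=\{0\}\cup([q]\times P).
\]
Given a set of layers $J=\{j_1<\dots<j_q\}$ and $d\in\Delta$, let $d[J]$ be the reserve $(j_h,p)$ if $d=(h,p)$, and $0$ if $d=0$. A \emph{shape} is a map $\sigma:[q]\to\Delta$. A shape and a set $J$ describe a list of $q$ reserves, in which the \emph{label} $s\in[q]$ stands for $\sigma(s)[J]$.

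\begin{lemma}[lists]\label{lem:lists}
Given a layered instance, we can compute in polynomial time a shape $\sigma_i$ and a $q$-set $J_i$ for each bidder, a subset of the auctions of total weight at most $(q+1)\opt$, and an SDP solution for this subset over the labels $[q]$ whose value is at least $(1-\eps)\opt$.
\end{lemma}

For a distribution $\nu$ on $[q]$, let $\Sigma(\nu)=\operatorname{diag}(\nu)-\nu\nu^{\top}$ be the covariance matrix of its indicators.

\begin{definition}[types]
A type system is a finite set $T$ in which each $\tau$ has a shape $\sigma_\tau$, a distribution $\nu_\tau$ on $[q]$, and vectors $u_{\tau,1},\dots,u_{\tau,q}$ with Gram matrix $\Sigma(\nu_\tau)$. A distribution of labels $(s_1,\dots,s_l)$ is compatible with distinct types $\tau_1,\dots,\tau_l$ if $s_i$ has law $\nu_{\tau_i}$ and $\Cov(\vc 1\{s_i=s\},\vc 1\{s_{i'}=s'\})=\langle u_{\tau_i,s},u_{\tau_{i'},s'}\rangle$ for all $i,i',s,s'$.
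\end{definition}

\begin{lemma}[types]\label{lem:types}
For every $\eta\in(0,1)$ there is a type system $T$, independent of the instance, with the following property. Given the output of Lemma \ref{lem:lists}, a randomized polynomial time procedure assigns to each bidder $i$ a type $\tau_i$ of shape $\sigma_i$. For each auction $a$, with probability at least $1-\eta$, the participants have distinct types, and some distribution compatible with these types is within total variation distance $\eta$ of $\mu_a$.
\end{lemma}

A \emph{virtual bidder} is a pair $(\tau,J)$, where $\tau\in T$ and $J$ is a $q$-set of positive integers. Her label $s$ stands for the reserve $\sigma_\tau(s)[J]$. A \emph{typed auction} is a layered auction among virtual bidders whose types are distinct and admit a compatible distribution. Let $\val(a)$ be its largest expected revenue under such a distribution.

\begin{lemma}[table]\label{lem:table}
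For every type system $T$ and $\eta\in(0,1)$, there are a power of two $L$ and a table $F:T\times[L]^{q+1}\to\Delta$ with the following property. Let $\chi_0,\chi_1,\dots$ be independent uniform colors in $[L]$. Give each virtual bidder $(\tau,J)$, where $J=\{j_1<\dots<j_q\}$, the reserve
\[
F(\tau,\chi_0,\chi_{j_1},\dots,\chi_{j_q})[J].
\]
Then every typed auction $a$ earns at least $\alpha^*\val(a)-\eta$ in expectation.
\end{lemma}

These three lemmas give the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta=\eps/(3M(q+1))$, and take $T$ and $F$ from Lemmas \ref{lem:types} and \ref{lem:table}. They are finite and depend only on $\eps$, so they can be built into the algorithm. On a layered instance we proceed as follows.

\begin{framed}
\noindent Compute the sets $J_i$ and the SDP solution of Lemma \ref{lem:lists}. Draw the types $\tau_i$ of Lemma \ref{lem:types}. Draw the colors $\chi_0,\dots,\chi_N$, and give bidder $i$ the reserve that the table assigns to $(\tau_i,J_i)$.
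\end{framed}

Let $a$ be one of the auctions selected in Lemma \ref{lem:lists}. With probability at least $1-\eta$, replacing each participant $i$ by $(\tau_i,J_i)$ gives a typed auction with $\val\ge\E_{\mu_a}[\rev_a]-M\eta$. The colors are independent of the types, so by Lemma \ref{lem:table} auction $a$ earns at least $\alpha^*\E_{\mu_a}[\rev_a]-3M\eta$ in expectation. The total is at least
\[
\alpha^*(1-\eps)\opt-3M\eta(q+1)\opt\ge(\alpha^*-2\eps)\opt.
\]
By Lemma \ref{lem:layer} we obtain a ratio of $\alpha^*-6\eps$ on all instances, and we rescale $\eps$.

The analysis treats one auction at a time. It needs only $K$-wise independence of the resets in Lemma \ref{lem:layer}, $(kq+1)$-wise independence of the colors, and bounded independence in Lemma \ref{lem:types}. The standard sample spaces for these have polynomial size. Enumerating them and keeping the best output makes the algorithm deterministic.
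\end{proof}

\subsection{Constructing the Lists and Types}

\begin{proof}[Proof of Lemma \ref{lem:lists}]
Add empty layers so that $N\ge q$. Since $k$ is constant, the SDP has polynomial size, and we compute a solution of value at least $\opt$. As usual we suppress numerical errors, which can be made exponentially small.

Call an auction \emph{solo} if it has one participant, and let $U_i(d)$ be the weighted revenue of the solo auctions of bidder $i$ under reserve $d$. These revenues can be maximized separately, so $\sum_i\max_dU_i(d)\le\opt$. The other auctions have total weight at most $\opt$, because each earns at least $1$ under zero reserves.

For each $i$, cut the ordered set $D_N$ into intervals from left to right. At each step take the longest interval of $\mu_i$-mass at most $\delta$, or a single point if the next point has larger mass. Two consecutive intervals have total mass above $\delta$, so there are at most $q$ intervals. Number them by labels, and let each label stand for a maximizer of $U_i$ in its interval. Unused labels stand for $0$. Let $J_i\subseteq[N]$ be a $q$-set containing the layers of these reserves, and let $\sigma_i$ be the resulting shape. Mapping reserves to labels, and summing the vectors within each interval, gives an SDP solution over $[q]$.

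The value of the solo auctions does not decrease. In any other auction, the price that a reserve acts as is a monotone function on $D_N$ with at most $|P|+2$ values. It is therefore non-constant on at most $|P|+1$ intervals, each of mass at most $\delta$. So the expected revenue of the auction drops by at most $Mk(|P|+1)\delta=\eps$, and the total loss is at most $\eps\opt$.

Finally, discard the solo auctions of bidder $i$ whose layer is not in $J_i$. They contribute nothing to the new solution. Her solo auctions in a layer $j$ have total weight at most $U_i((j,1))$, so the remaining solo auctions have total weight at most $q\opt$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:types}]
{\bf Smoothing.} Let $\gamma=\eta/(2k)$. Independently replace each label by a uniform one with probability $\gamma$, obtaining distributions $\mu'_i$ and $\mu'_a$. Then $\mu'_a$ is within $\eta/2$ of $\mu_a$, and all its atoms are at least $(\gamma/q)^k$. Covariances between different participants are given by the vectors $v'_{i,s}=(1-\gamma)v_{i,s}$. These have norm at most $1$ and satisfy $\sum_sv'_{i,s}=0$. The map $\Sigma$ is concave in the semidefinite order, so
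\begin{equation}\label{eq:slack}
\Sigma(\mu'_i)\succeq(1-\gamma)\Sigma(\mu_i)+\frac\gamma q\Pi\succeq\Gram(v'_i)+\frac\gamma q\Pi,
\end{equation}
where $\Pi$ is the projection onto the vectors with coordinate sum zero.

{\bf The type system.} Let $\kappa>0$ be sufficiently small in terms of $k,q,\eta$, and let $m=\lceil4(kq)^2/(\eta\kappa^2)\rceil$. Fix a finite $\kappa$-net of the distributions on $[q]$. Fix also a finite $\kappa$-net, containing the zero tuple, of the $q$-tuples of vectors in $\mathbb R^m$ that have norm at most $2$ and sum to zero. A type $\tau$ consists of a shape, a \emph{tag} from a fixed set whose size is a power of two at least $k^2/\eta$, and net points $\nu_\tau$ and $\tilde v_\tau$ such that $\Sigma(\nu_\tau)-\Gram(\tilde v_\tau)\succeq0$. Choose vectors $e_{\tau,s}$ having this difference as their Gram matrix, in mutually orthogonal spaces for different types. Set $u_{\tau,s}=(\tilde v_{\tau,s},e_{\tau,s})$.

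{\bf The assignment.} Multiply all the $v'_{i,s}$ by one random matrix with $m$ independent rows of uniform entries $\pm1/\sqrt m$. Give bidder $i$ her own shape, a uniform tag, and the net points nearest to $\mu'_i$ and to her projected vectors. If these do not form a type, replace the vectors by zero.

The projection preserves each inner product in expectation, with variance at most $2/m$. By Chebyshev's inequality, with probability at least $1-\eta/2$ it preserves all inner products within auction $a$ up to $\kappa$. With probability at least $1-\eta/2$ the participants have distinct tags. These bounds need only $4$-wise independence within each row, and pairwise independence of the tags.

Suppose both events hold, and write $\nu_i,\tilde v_i$ for the net points of participant $i$. The matrix $\Sigma(\nu_i)-\Gram(\tilde v_i)$ annihilates the all-ones vector, and is entrywise within $O(\kappa)$ of $\Sigma(\mu'_i)-\Gram(v'_i)$. By \eqref{eq:slack} it is positive semidefinite, so the vectors were not replaced.

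{\bf The compatible distribution.} Let $l=|A_a|$. For participants $i<j$, put $f_i=\nu_i-\mu'_i$ and
\[
f_{ij}(s,s')=\nu_i(s)\nu_j(s')+\langle\tilde v_{i,s},\tilde v_{j,s'}\rangle-\Pr_{\mu'_a}[s_i=s,\ s_j=s'].
\]
All entries are $O(\kappa)$. Each $f_i$ sums to zero, and $f_{ij}$ has marginals $f_i$ and $f_j$. Define
\[
\nu_a(\vc s)=\mu'_a(\vc s)+q^{2-l}\sum_{i<j}f_{ij}(s_i,s_j)-(l-2)\,q^{1-l}\sum_if_i(s_i).
\]
In the $(i,j)$-marginal, the first sum contributes $f_{ij}+(l-2)(f_i+f_j)/q$, and the second cancels all but $f_{ij}$. When $l=1$, the formula gives $\nu_i$. So $\nu_a$ has the required marginals and covariances. For small $\kappa$ it is non-negative and within $\eta/2$ of $\mu'_a$.
\end{proof}

\subsection{Constructing the Table}

Consider a random array $X=(X_J)$ indexed by the $q$-subsets of a set of integers. It is \emph{$\zeta$-spreadable} if its subarrays on any two index sets of equal size, identified in increasing order, have laws within total variation distance $\zeta$. We use the following result.

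\begin{proposition}[{\cite[Proposition 1.3 and Theorem 1.5]{DTV}}]\label{prop:dtv}
Fix a finite set $\mathcal X$ with $|\mathcal X|\ge2$, integers $m\ge q$, and $\eta_0\in(0,1)$. There are integers $N_1\ge C\ge m$ such that the following hold for $\mathcal X$-valued arrays.
\begin{enumerate}\itemsep=0in
\item[(i)] Every array on at least $N_1$ indices has a $(1/C)$-spreadable subarray on $C$ indices.
\item[(ii)] For every $(1/C)$-spreadable array $X$ on $C$ indices there is a Borel function $f:[0,1]^{q+1}\to\mathcal X$ with this property. Let $\xi_0,\xi_1,\dots$ be independent and uniform on $[0,1]$, and put $X^f_J=f(\xi_0,\xi_{j_1},\dots,\xi_{j_q})$ for $J=\{j_1<\dots<j_q\}$. Then on any $m$ indices the laws of $X$ and $X^f$ are within total variation distance $\eta_0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lem:table}]
Let $\eta_0=\eta/((2k+1)M)$, $m=kq+1$ and $\mathcal X=\Delta^T$. Take $C$ and $N_1$ from Proposition \ref{prop:dtv}, increasing $N_1$ so that $N_1>q+1/\eta_0$. By Ramsey's theorem, choose $N$ so that every coloring of the $(q+1)$-subsets of $[N]$ with $|T|(q+1)+1$ colors has a monochromatic set of size $N_1$.

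A typed auction \emph{mentions} its own layer and the layers in the sets $J$ of its participants, at most $m$ layers in all. An array $X$ assigns the reserve $X_J(\tau)[J]$ to $(\tau,J)$. Moving the mentioned layers by an increasing map changes neither $\val$ nor the revenue as a function of the participants' entries in $\Delta$.

{\bf A rounding for $N$ layers.} Give arbitrary non-negative weights $w_a$ to the finitely many typed auctions that mention only layers in $[N]$. The resulting layered instance has an SDP solution of value $\sum_aw_a\val(a)$. To see this, use the best compatible distribution in each auction, and give $(\tau,J)$ the vectors $u_{\tau,s}$, summed over labels that stand for the same reserve. By Lemma \ref{lem:gap}, some reserves earn at least $\alpha^*\sum_aw_a\val(a)$. This holds for all weights, so the minimax theorem gives random reserves $R_{\tau,J}\in D_N$ with
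\[
\E[\rev_a(R)]\ge\alpha^*\val(a)\qquad\text{for every typed auction $a$ on }[N].
\]

{\bf Keeping each bidder in her own layers.} For $j\notin J$, let $p(\tau,J,j)$ be the probability that $R_{\tau,J}$ lies in layer $j$. Color a $(q+1)$-set $S$ by a pair $(\tau,h)$ such that its $h$-th element $j$ satisfies $p(\tau,S\setminus\{j\},j)>\eta_0$. If no such pair exists, color it white. Let $H_1$ be a monochromatic set of size $N_1$.

Suppose its color is $(\tau,h)$, and let $J$ consist of its first $h-1$ and last $q-h+1$ elements. Each of the other $N_1-q>1/\eta_0$ elements $j$ has $p(\tau,J,j)>\eta_0$. This is impossible, since the events are disjoint. So $H_1$ is white.

Define $X_J(\tau)\in\Delta$ by letting $X_J(\tau)[J]$ be the largest element of $\{0\}\cup(J\times P)$ that does not exceed $R_{\tau,J}$. Consider the effect of this replacement on an auction of layer $j$. If $R_{\tau,J}$ is below layer $j$, it still acts as $0$. If it is above layer $j$, the bidder was eliminated and the change is harmless. If it is in layer $j$ and $j\in J$, it is unchanged. When all mentioned layers are in $H_1$, the remaining case has probability at most $\eta_0$ per participant. Hence
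\begin{equation}\label{eq:own}
\E[\rev_a(X)]\ge\alpha^*\val(a)-kM\eta_0\qquad\text{for every typed auction $a$ on }H_1.
\end{equation}

{\bf Extending to all layers.} By Proposition \ref{prop:dtv} there are a set $H\subseteq H_1$ of size $C\ge m$ and a function $f$ such that the laws of $X$ and $X^f$ are within $\eta_0$ on any $m$ elements of $H$. Take any typed auction, and move its mentioned layers into $H$ by an increasing map. The law of $X^f$ is invariant under increasing maps, so \eqref{eq:own} gives
\[
\E[\rev_a(X^f)]\ge\alpha^*\val(a)-(k+1)M\eta_0 .
\]
Since $f$ is measurable and takes finitely many values, it agrees outside a set of measure $\eta_0$ with a function that is constant on the cells of a dyadic grid of some side $1/L$. This step function is the table $F$, and $\chi_j$ is the grid interval containing $\xi_j$. The replacement costs at most a further $kM\eta_0$, so the total loss is at most $\eta$.
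\end{proof}

\section{Hardness of Approximation}

Let $\Lambda$ be a finite family of payoff functions over a fixed finite domain, with values in $[0,1]$. A $\Lambda$-instance applies these functions to tuples of variables, with weights summing to one.

\begin{proposition}[Raghavendra \cite{Rag08}]\label{prop:rag}
Assume the UGC. Suppose some $\Lambda$-instance has optimum at most $s$ and a basic SDP solution of value at least $c$. Then for every $\eta>0$ it is NP-hard to distinguish $\Lambda$-instances of optimum at least $c-\eta$ from those of optimum at most $s+\eta$.
\end{proposition}

A constraint may use one variable twice, whereas a bidder cannot bid twice in one auction. We avoid this difficulty by enlarging the domain.

\begin{theorem}\label{thm:hard}
Assume the UGC. For every $\eps>0$ it is NP-hard to approximate the optimal eager revenue within a factor $\alpha^*+\eps$, even on unweighted logs.
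\end{theorem}

\begin{proof}
Fix an instance with bidder set $V$, optimum $s$, and an SDP solution over $D$ of value $c$, where $s<(\alpha^*+\eps)c$. Scale so that the weights sum to one and $D\subseteq[0,1]$. For each auction $a$, with participants $i_1,\dots,i_l$, define a payoff over the domain $D^V$ by
\[
\pi_a(x^1,\dots,x^l)=\rev_a(x^1_{i_1},\dots,x^l_{i_l}).
\]
Let $\Lambda$ be the family of these payoffs. Take one variable $x^i$ for each $i\in V$, and apply each $\pi_a$ to the variables of its participants with weight $w_a$. This $\Lambda$-instance has optimum $s$. Identifying $d\in D$ with $(d,\dots,d)$ gives it an SDP solution of value $c$, so Proposition \ref{prop:rag} applies.

Given any $\Lambda$-instance, create a bidder $(x,i)$ for each variable $x$ and each $i\in V$. Replace each constraint $\pi_a(x^1,\dots,x^l)$ by an auction of the same weight in which $(x^h,i_h)$ bids $b^a_{i_h}$. These participants are distinct because the $i_h$ are. Assignments correspond to reserve vectors with entries in $D$, so the optimum is preserved.

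To obtain a log, round the weights down to multiples of $\eta$ divided by the number of auctions, and repeat each auction accordingly. This costs at most $\eta$. For small $\eta$ we have $(\alpha^*+\eps)(c-2\eta)>s+\eta$, so an $(\alpha^*+\eps)$-approximation distinguishes the two cases.
\end{proof}

\subsection{An Integrality Gap Example}

\begin{example}\label{ex:gap}
There is a layered instance whose optimum is less than $0.868$ times its SDP value. Hence $\alpha^*<0.868$.
\end{example}

\begin{proof}
Take $n$ bidders, $n+1$ layers and $P=\{1\}$. For each layer $j\le n$ and each set of seven bidders, include an auction among those bidders. These auctions have equal weights summing to one. Each bidder also has a solo auction in layer $n+1$ of weight $B/n$, where $B=18\cdot(4/7)^5$.

In the SDP solution each reserve is $0$ with probability $1/3$, and $(n+1,1)$ otherwise. In an auction with seven participants, a uniformly random pair has reserve $0$ with probability $14/15$, and all seven do with probability $1/15$. A given participant has reserve $0$ with probability $\frac{14}{15}\cdot\frac27+\frac1{15}=\frac13$. A given pair does with probability $\frac{14}{15}\cdot\frac1{21}+\frac1{15}=\frac19$. The reserves are thus pairwise independent, and we can place the vectors of different bidders in orthogonal spaces. The value is $1+2B/3>1.7311$.

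Now fix any reserves, and let $h$ be the fraction that lie in layer $n+1$. The solo auctions earn $Bh$. In a random auction with seven participants, some participant has her reserve in the auction's layer with probability at most $7/n$. Otherwise the auction earns nothing unless two participants have reserves outside layer $n+1$. So the revenue is at most $G(h)+O(1/n)$, where
\[
G(h)=1-7h^6+6h^7+Bh .
\]
The derivative $G'(h)=B-42h^5(1-h)$ first vanishes at $h=4/7$, and $h^5(1-h)$ is unimodal with its peak at $5/6$. The maximum of $G$ on $[0,1]$ is therefore at $4/7$ or at $1$. We have $G(4/7)<1.5024$ and $G(1)=B<1.1$. Since $1.5024/1.7311<0.8679$, the claim follows for large $n$ from Lemma \ref{lem:gap}.
\end{proof}

\section{Conclusion}

The approximation threshold for eager reserves is the integrality ratio of the basic SDP, although the problem has unbounded arity and an unbounded domain. Two questions remain. The first is the numerical value of $\alpha^*$, which we have only placed between $0.725$ and $0.868$. The second concerns efficiency. The algorithm of Theorem \ref{thm:main} relies on a table that we do not construct explicitly, and its dependence on $\eps$ is far from practical. It would be useful to find an explicit rounding of the SDP that improves substantially on Theorem \ref{thm:lp}.

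\end{document}
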